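\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{\hfill $\Box$}
\newcommand{\R}{\mathbf{R}}

\title{A Short Proof of Honda's Moser Theorem for Self-Dual Harmonic 2-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Honda's Moser-type theorem for self-dual harmonic
2-forms, with an isotopy that is bi-Lipschitz on the whole 4-manifold. We then
obtain his normal forms near the zero circles from a single cutoff, without a
flow. Finally, we show that the $C^1$ regularity asserted in the 1997 preprint
is false in general.
\end{abstract}

\section{Introduction}

This note concerns the stability of self-dual harmonic 2-forms on a closed,
oriented 4-manifold $M$. Call a pair $(\omega,g)$ {\em transverse} if $\omega$
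is closed, self-dual for the metric $g$, and transverse to the zero section of
$\Lambda^+_g$. This is the genericity condition of Honda \cite{H}. Such a form
vanishes on a union $C$ of circles and is symplectic on $M-C$.

The main theorem of \cite{H} says that deforming $\omega$, with $C$ and the
class in $H^2(M,C;\R)$ held fixed, changes the symplectic manifold $M-C$ only
by an isotopy which extends over $C$. Honda deduces from it that $\omega$ can
be made standard near $C$.

\vskip.15in
\noindent
{\bf Note:} Theorem 2 of the 1997 preprint asserts that the isotopy consists of
$C^1$-diffeomorphisms of $M$. That assertion is false, and Theorem
\ref{sharp} below gives a counterexample. The theorem is later quoted with
homeomorphisms that are smooth off $C$ \cite[Theorem 3.6]{K}. We prove that
statement in full, and with bi-Lipschitz homeomorphisms. For the local normal
form, Lipschitz regularity is stated in \cite[Section 1]{ADK} and
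\cite[Section 3]{P}.

\vskip.15in
We keep Honda's central idea, which is to apply Moser's method \cite{M} to a
primitive vanishing to second order on $C$. The proofs in \cite{H,K} start from
a $t$-dependent family of primitives. This family has to be chosen smoothly,
and its periods on $C$ have to be removed. Honda then subtracts the
differential of a Taylor polynomial, and estimates the vector field by
expanding $\omega_t$ in a frame and inverting its matrix. The shortest
treatment we know is Perutz's local one \cite[Lemma 3.1]{P}. It uses the radial
homotopy operator and a differential inequality along trajectories. To reach a
smooth normal form, both authors must graft or extend a non-smooth map.

Our proof differs in four ways.
\begin{itemize}
\item The path is replaced by a polygon. Each edge needs just one primitive,
which the hypothesis supplies, so no Hodge theory or period correction enters.
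\item The primitive is corrected by a one-line midpoint formula.
\item One inequality, used twice, shows that the Moser field is Lipschitz on
$M$. Completeness and the extension over $C$ then need no separate argument.
\item The normal form is reached along a straight line of smooth forms, with no
flow and no grafting.
\end{itemize}
Polygonal approximation is a familiar device, and so is the slowly varying
cutoff used for the last item (see \cite{BH} for its general use).

Section 2 contains the inequality and Section 3 the Moser theorem. The
remaining sections are not needed for that theorem: Section 4 treats the
normal forms, and Section 5 the counterexample.

\section{Nondegeneracy away from the circles}

Fix a background metric with Levi-Civita connection $\nabla$, and let $r$ be
the distance to $C$ (put $r=1$ if $C$ is empty). We measure 2-forms by the
operator norm, and $K$ denotes various constants. A smooth form that vanishes
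at the points of $C$ is $O(r)$. If it is $O(r^2)$, its covariant derivative
is $O(r)$.

We shall work with 2-forms $\sigma$ for which there is a $c>0$ with
\begin{equation}\label{star}
|i_v\sigma|\ \geq\ c\,r\,|v|\qquad\mbox{for all } v\in TM.
\end{equation}

\begin{prop}\label{lower}
Let $(\omega_t,g_t)$, $t\in[0,1]$, be a smooth family of transverse pairs with
the same zero set $C$. Then the $\omega_t$ satisfy (\ref{star}) with a common
constant $c$.
\end{prop}

\noindent
{\bf Proof:} At any point, $\omega_t=\lambda(e_1\wedge e_2+e_3\wedge e_4)$ in
some $g_t$-orthonormal coframe. Hence $|i_v\omega_t|=|\omega_t|\,|v|$ in the
metric $g_t$, and these metrics are uniformly equivalent to the background
one. By transversality, the derivative of $\omega_t$ normal to $C$ is
injective. Taylor's formula and compactness of $C\times[0,1]$ therefore give a
positive lower bound for $|\omega_t|/r$ near $C$. Outside that neighborhood,
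$|\omega_t|/r$ is a positive continuous function on a compact set. \QED

\section{The Moser argument}

Let $(\omega_t,g_t)$, $t\in[0,1]$, be a smooth family of transverse pairs, and
assume:

\vskip.1in
(i) the zero set $C$ of $\omega_t$ is independent of $t$;

\vskip.1in
(ii) the class $[\omega_t]\in H^2(M,C;\R)$ is independent of $t$.

\vskip.1in
\noindent
These are Honda's hypotheses, except that we omit constancy in $H^2(M;\R)$,
which follows from (ii), and allow several circles. As usual, $H^*(M,C;\R)$ is
computed by the forms whose pullback to $C$ is zero.

\begin{thm}\label{main}
There is an isotopy $\phi_t$ of $M$ through bi-Lipschitz homeomorphisms, with
$\phi_0=\mathrm{id}$, which fixes $C$ pointwise, restricts to a smooth isotopy
of $M-C$, and satisfies $\phi_1^*\omega_1=\omega_0$ there.
\end{thm}

\noindent
{\bf Proof:} {\em Step 1: reduction to a segment.} The form $d\omega_t/dt$
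vanishes on $C$, so $|\omega_b-\omega_a|\leq K|b-a|\,r$. Take $c$ from
Proposition \ref{lower} and cut $[0,1]$ into intervals $[a,b]$ of length at
most $c/2K$. For each of them, the forms
$$\sigma_t=\omega_a+t(\omega_b-\omega_a),\qquad 0\leq t\leq1,$$
satisfy (\ref{star}) with constant $c/2$. It suffices to treat one such
segment, since the resulting isotopies can be made stationary near their
endpoints and performed in succession.

\vskip.1in
{\em Step 2: the primitive.} By (ii), $\omega_b-\omega_a=d\beta$ for a 1-form
$\beta$ whose pullback to $C$ is zero. The normal bundle of $C$ is orientable,
hence trivial, so there are tubular coordinates $(\theta,x)\in C\times D^3$.
Write $\beta=\beta_0\,d\theta+\sum_{i=1}^3\beta_i\,dx_i$ and
$\partial_0=\partial/\partial\theta$. Then $\beta_0(\theta,0)=0$, and
$\partial_j\beta_i=\partial_i\beta_j+O(r)$ for $0\leq i,j\leq 3$ because
$d\beta$ vanishes on $C$. Put
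$$f(\theta,x)=\sum_{i=1}^3x_i\,\beta_i(\theta,x/2).$$
Differentiate, exchange the two indices, and apply Taylor's formula at the
midpoint $(\theta,x/2)$. For $j=1,2,3$ this gives
\begin{align*}
\partial_jf&=\beta_j(\theta,\tfrac x2)+\sum_i\tfrac{x_i}{2}\,
(\partial_i\beta_j)(\theta,\tfrac x2)+O(r^2)=\beta_j(\theta,x)+O(r^2),\\
\partial_0f&=\sum_ix_i\,(\partial_i\beta_0)(\theta,\tfrac x2)+O(r^2)
=\beta_0(\theta,x)+O(r^2).
\end{align*}
Cut $f$ off away from $C$ and set $\eta=\beta-df$. Then
$d\eta=\omega_b-\omega_a$ and $\eta=O(r^2)$.

\vskip.1in
{\em Step 3: the flow.} Define $X_t$ by $i_{X_t}\sigma_t=-\eta$ on $M-C$, and
by $X_t=0$ on $C$. By (\ref{star}), $X_t=O(r)$, so $X_t$ is continuous on
$M\times[0,1]$. Differentiating the defining equation along a unit vector $w$
gives
$$i_{\nabla_wX_t}\sigma_t=-\nabla_w\eta-i_{X_t}\nabla_w\sigma_t=O(r).$$
By (\ref{star}) again, $\nabla X_t$ is bounded on $M-C$, uniformly in $t$.
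Paths can be perturbed off $C$, so $X_t$ is uniformly Lipschitz on $M$.

By the Picard--Lindel\"of theorem on the closed manifold $M$, the field $X_t$
has a flow $\phi_t$, $0\leq t\leq 1$, of bi-Lipschitz homeomorphisms. The flow
fixes the points of $C$. It therefore preserves $M-C$, where it is smooth and
$$\frac{d}{dt}\,\phi_t^*\sigma_t=\phi_t^*(d\,i_{X_t}\sigma_t+d\eta)=0.$$
Thus $\phi_1^*\omega_b=\omega_a$. \QED

\vskip.2in
\noindent
{\bf Remark:} The formulation in \cite{K} asks for $\phi_t^*\omega_t=\omega_0$
at every time. Steps 2 and 3 give this too, if Step 1 is replaced by the usual
smooth choice of primitives. Let $\beta_t=d^*G(\omega_t-\omega_0)$, where $G$
is the Green operator of the background metric. By (ii), the vector of periods
of $\beta_t$ on the circles is that of a closed 1-form on $M$. Choose this form
linearly in the vector and subtract it. The pullback of $\beta_t$ to $C$ is now
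$du_t$, with $u_t$ smooth in $t$. Subtract the differential of an extension of
$u_t$ and apply Step 2. The result is a smooth family $\eta_t=O(r^2)$ with
$d\eta_t=\omega_t-\omega_0$. Step 3 applies unchanged with
$(\omega_t,d\eta_t/dt)$ in place of $(\sigma_t,\eta)$.

\section{Normal forms near the circles}

On $\R\times D^3$ put $\tau_i=d\theta\wedge dx_i+dx_j\wedge dx_k$, for
$(i,j,k)$ a cyclic permutation of $(1,2,3)$. For a $3\times3$ matrix $L$ let
$$\omega_L=\sum_{i,j}L_{ij}\,x_j\,\tau_i .$$
In the flat metric, $|i_v\omega_L|=|Lx|\,|v|$. Let $N_\pm$ be the quotient of
$\R\times D^3$ by
$$(\theta+2\pi,x_1,x_2,x_3)\sim(\theta,x_1,\pm x_2,\pm x_3),$$
where $D^3$ may have any small radius. If $L$ is constant, diagonal and
traceless, then $\omega_L$ is closed and descends to both quotients. Honda's
models $\omega_A$ on $N_+$ and $\omega_B$ on $N_-$ are given by
$L=\mathrm{diag}(1,1,-2)$.

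Let $\mathcal L$ be the set of block matrices $\mathrm{diag}(P,-p)$, with $P$ a
positive definite symmetric $2\times2$ matrix and $p>0$. It is a convex set of
invertible matrices. Call a closed 2-form on $N_\pm$ {\em adapted} if it equals
$\omega_{L(\theta)}+O(r^2)$ with $L(\theta)\in\mathcal L$. The next lemma and
the use of convexity are due to Honda; see also \cite{P}.

\begin{lemma}\label{adapted}
Each zero circle of a transverse pair $(\omega,g)$ has an oriented tubular
neighborhood $N_+$ or $N_-$ on which $\omega$ is adapted.
\end{lemma}

\noindent
{\bf Proof:} Scale $g$ so that the circle has length $2\pi$. Use arclength
$\theta$ and the normal exponential coordinates of an oriented orthonormal
frame $e_1,e_2,e_3$. On the circle the $\tau_i$ span $\Lambda^+_g$, so
$\omega=\omega_{L(\theta)}+O(r^2)$. Here $L$ is the matrix of the bilinear form
$(u,v)\mapsto(\nabla_v\omega)(\partial_\theta,u)$ on the normal bundle, and it
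is invertible by transversality. On the circle,
$$0=d\omega=(\mathrm{tr}\,L)\,dx_1\wedge dx_2\wedge dx_3
+\sum_{i,j}L_{ij}\,d\theta\wedge dx_i\wedge dx_j .$$
So $L$ is symmetric and traceless, hence indefinite. Reversing the circle
changes the sign of the bilinear form, so we may assume that exactly one
eigenvalue is negative.

Now choose the frame, over $\theta\in\R$, as follows. Let $e_3$ span the
negative eigenline. Let $e_1$ be a periodic unit section of its orthogonal
complement; a plane bundle over a circle always has one. The orientation
determines $e_2$. After one turn, $(e_2,e_3)$ returns to $\pm(e_2,e_3)$, and in
this frame $L(\theta)\in\mathcal L$. \QED

\begin{thm}\label{local}
Let $(\omega,g)$ be transverse and let $U$ be a neighborhood of $C$. Around
each circle take a tube $N_\pm$ on which $\omega$ is adapted, and let $\omega'$
be any adapted form on these tubes, for instance $\omega_A$ or $\omega_B$. There
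is a smooth 1-form $\xi=O(r^2)$, supported in $U$, such that the forms
$$\omega_t=\omega+t\,d\xi,\qquad 0\leq t\leq 1,$$
satisfy (\ref{star}) uniformly and equal $(1-t)\omega+t\omega'$ near $C$. In
particular, $\omega_1=\omega'$ near $C$, and the class of $\omega_t$ is
constant in $H^2(M,C;\R)$ and in $H^2(M;\R)$.
\end{thm}

\noindent
{\bf Proof:} Work on one tube $N$, with the flat metric and $r=|x|$. Since $N$
deformation retracts to its core circle, $\omega'-\omega$ has a primitive whose
pullback to the circle is zero. Step 2 above turns it into a primitive
$\eta=O(r^2)$.

Fix a smooth $\kappa:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$
on $[\frac12,\infty)$. For small $\epsilon>0$ put
$$\chi=\kappa(r^\epsilon),\qquad \xi=\chi\eta .$$
Then $\chi=1$ near the circle, $\chi=0$ for $r\geq2^{-1/\epsilon}$, and
$|d\chi|\leq K\epsilon/r$. We have
$$\omega_t=(1-t\chi)\,\omega+t\chi\,\omega'+t\,d\chi\wedge\eta .$$
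If $L,L'$ are the matrices of $\omega,\omega'$, it follows that
$$\bigl|\omega_t-\omega_{(1-t\chi)L+t\chi L'}\bigr|\leq K(r+\epsilon)\,r,$$
with $K$ independent of $\epsilon$. The matrices $(1-s)L(\theta)+sL'(\theta)$,
$0\leq s\leq1$, form a compact subset of $\mathcal L$. Hence
$\omega_{(1-t\chi)L+t\chi L'}$ satisfies (\ref{star}) with a constant $c$
independent of $\epsilon$ and $t$. For small $\epsilon$, the support of $\chi$
lies in $U$ and in the interior of $N$, and $K(r+\epsilon)\leq c/2$ on it. So
$\omega_t$ satisfies (\ref{star}) on this support. Elsewhere $\omega_t=\omega$,
and Proposition \ref{lower} applies. \QED

\vskip.2in
\noindent
{\bf Remarks:} (a) Honda also writes down a second, $\theta$-dependent model of
type (B). Lemma \ref{adapted} is local and makes that model adapted on $N_-$,
so it too may serve as $\omega'$.

(b) Step 3, applied to $(\omega_t,\xi)$, gives a bi-Lipschitz isotopy supported
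in $U$ with $\phi_t^*\omega_t=\omega$ on $M-C$.

(c) Each $\omega_t$ is {\em near-symplectic}: it is closed, its square is
positive off $C$, and its derivative has rank 3 along its zero set $C$. By
\cite[Proposition 1]{ADK}, every near-symplectic form is self-dual and harmonic
for some metric. The rank condition makes the resulting pair transverse.

\section{Regularity along the circles}

Perutz remarks in a footnote \cite[Section 3]{P} that local equivalences are in
general only Lipschitz. Cardona and Kepplinger \cite{CK} prove an analogous
failure of $C^1$ regularity for near-contact structures. Here is an example
within the hypotheses of Theorem \ref{main}.

We use a standard fact of linear algebra \cite[Section 1.1]{DK}. On an oriented
4-dimensional vector space, $[g]\mapsto\Lambda^+_g$ is a diffeomorphism from
the space of conformal classes onto the space of 3-planes in $\Lambda^2$ on
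which the wedge product is positive definite.

\begin{thm}\label{sharp}
There is a smooth family of transverse pairs satisfying (i) and (ii), with $C$
a single circle, such that no $C^1$-diffeomorphism $\phi$ of $M$ satisfies
$\phi^*\omega_1=\omega_0$ on $M-C$.
\end{thm}

\noindent
{\bf Proof:} Every closed, connected, oriented $M$ with $b_2^+>0$ carries a
near-symplectic form with exactly one zero circle \cite[Section 1]{P}. Put
$$D_t=\mathrm{diag}(1,\,1+t,\,-2-t).$$
Using Remark (c), apply Theorem \ref{local} twice in the same coordinates,
first with $\omega'=\omega_{D_0}$ and then with $\omega'=\omega_{D_1}$. The
second application gives near-symplectic forms $\omega_t$ which satisfy (i) and
(ii) and equal $\omega_{D_t}$ near $C$.

To obtain a smooth family of metrics, take a metric $g$ which is the flat one
near $C$, and split $\omega_t=\omega_t^++\omega_t^-$ with respect to $g$.
Define $\mu_t:\Lambda^+_g\to\Lambda^-_g$ off $C$ by
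$$\mu_t(\alpha)=\frac{\langle\alpha,\omega_t^+\rangle}
{\langle\omega_t^+,\omega_t^+\rangle}\;\omega_t^- .$$
This map is zero near $C$, so it extends smoothly. It has norm less than $1$
because $\omega_t\wedge\omega_t>0$ off $C$. Its graph is thus a positive
definite 3-plane bundle containing $\omega_t$. Let $g_t$ be the metric with
this self-dual bundle and with the volume form of $g$. The pairs
$(\omega_t,g_t)$ are transverse and depend smoothly on $t$.

Suppose that $\phi$ exists. By continuity $\phi^*\omega_1=\omega_0$ on all of
$M$, so $\phi(C)=C$. Fix $p\in C$, center the coordinates at $p$ and at
$\phi(p)$ by translating $\theta$, and let $A=d\phi_p$. Evaluate
$\phi^*\omega_1=\omega_0$ at the point $sv$, divide by $s$, and let $s\to0$.
Since $d\phi$ is continuous, we obtain
$$A^*\omega_{D_1}=\omega_{D_0}\quad\mbox{on }\R^4 .$$
The values of each of $\omega_{D_0}$ and $\omega_{D_1}$ span $\Lambda^+$. So $A$
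preserves $\Lambda^+$ and is conformal. It also preserves their common zero set,
the $\theta$-axis. Hence $A(\theta,x)=(a\theta,bRx)$ with $a,b\neq0$ and
$R\in O(3)$. Contracting with $\partial_\theta$ gives
$$D_0=ab^2\,R^TD_1R .$$
This is impossible, because $D_0=\mathrm{diag}(1,1,-2)$ has a repeated
eigenvalue and $D_1=\mathrm{diag}(1,2,-3)$ does not. \QED

\vskip.2in
\noindent
{\bf Remark:} For arbitrary transverse pairs, the same computation shows that a
$C^1$ equivalence forces the matrices $L$ at $p$ and at $\phi(p)$ to have
proportional spectra. This still fails after a small perturbation of the
family, so no further genericity assumption restores the $C^1$ statement.

\end{document}
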